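# Monte Carlo algorithms with proven speedups for hard disk glasses: From collective swaps to exact shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collective swap algorithm (cSwap) is the fastest diameter dynamics reported for polydisperse hard disks, but its efficiency is known only numerically. We construct a rejection-free move that redraws the diameters of an extensive set of particles from their exact conditional Boltzmann distribution, while conserving the size distribution. At any density and for every observable, it matches up to a constant factor a broad class of reversible swap algorithms, even when their rejections are free. Its gain over standard swaps thus grows as the inverse of the local acceptance. At fixed equilibrium positions, it erases the memory of the $N$ diameters, to leading order, in $N$ moves, where cSwap needs $N^2/2$. For particles in independent cages we solve cSwap exactly and show that it mixes asymptotically more slowly than the new move, however it is tuned. We also determine the ergodic classes of cSwap for all $N$.

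---

How closely a simulation can approach the glass transition depends on the time it takes to equilibrate [1]. With local moves this time follows the physical relaxation time, which soon outgrows any computer. Progress therefore relies on unphysical moves, whose merits are usually established by benchmarks, one model and one observable at a time.

For polydisperse fluids the most successful such move exchanges the diameters of two particles [2,3]. This algorithm ('Swap') rejects a growing share of its attempts as the density increases. The waste can be reduced by proposing partners of similar size [4,5], or by testing many attempts in parallel [6].

Another route abandons detailed balance, as event chains do for translations [7]. In the cSwap algorithm of Ghimenti, Berthier and van Wijland [8], one particle inflates as far as it can and a cascade of deflations restores the size distribution. These authors measured a gain of about 10 over Swap in dense hard disks, and about 40 when event chains are added. They proved stationarity, and verified ergodicity for four well-separated disks. The method has since been extended to three dimensions [9] and to soft potentials [10]. To our knowledge, its speed of convergence has not been derived in any model.

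Here we replace the cascade by an exact shuffle of many diameters, which we call 'hSwap', for heat-bath swap. Our central result, Eq. (4), compares it with reversible swap algorithms in the full glassy dynamics, without any assumption on density or mixing. We then compare it with cSwap at fixed positions, and characterize the ergodicity of cSwap in that setting. All results are analytical. Proofs not given in the text are in the Supplementary Material (SM).

We consider $N$ hard spheres in a periodic box in any dimension $d$, with diameters $s_1<\dots<s_N$ in a fixed range $[s_{\min},s_{\max}]$, $s_{\min}>0$. An assignment $\sigma$ gives particle $i$ the diameter $\sigma_i=s_{\rho_i}$, and $\rho_i$ is its *rank*. The Boltzmann distribution is uniform over the admissible (overlap-free) pairs $(\mathbf r^N,\sigma)$. Two particles are *neighbors*, $i\sim j$, if $r_{ij}<s_N$. This relation does not depend on $\sigma$, and only neighbors can overlap. Let $\Delta\ge1$ bound the number of neighbors; a volume argument allows $\Delta=(1+2s_{\max}/s_{\min})^d$. Particle $i$ can take any diameter up to its *cap*

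$$\hat\sigma_i=\min_{j\sim i}\,(2r_{ij}-\sigma_j).\tag{1}$$

As in Ref. [8], one sum over neighbors counts as one move.

The state of cSwap includes an active rank $k$. A move applies the map $T_k$: the particle of rank $k$ takes the largest diameter $s_m$ not exceeding its cap, and those of ranks $k+1,\dots,m$ each go down one rank. Then $k\to k-1$, with $1\to N$. Each $T_k$ is a bijection of the admissible assignments [8]. After a move, $k$ is redrawn uniformly with probability $p>0$, and we do not charge for this. Reference [8] uses $p=1/N$.

We now construct the shuffle. Take an *independent set* $I$, that is, $n$ particles no two of which are neighbors, chosen without looking at $\sigma$. Their caps do not change when their diameters are permuted. Number them so that $\hat\sigma_1\le\dots\le\hat\sigma_n$, sort their diameters into an increasing array $A$, and let $b_i$ be the number of entries not exceeding $\hat\sigma_i$. For $i=1,\dots,n$ in turn, draw $j$ uniformly in $\{i,\dots,b_i\}$, exchange $A_i$ with $A_j$, and give $A_i$ to particle $i$.

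We must show that this samples the conditional Boltzmann distribution. The current diameters of particles $1,\dots,i$ are all at most $\hat\sigma_i$, so $b_i\ge i$. Exchanges made before step $i$ only involve entries up to $b_{i-1}\le b_i$. Hence $A_i,\dots,A_{b_i}$ are exactly the unassigned diameters that particle $i$ can take. Their number does not depend on the earlier draws, so every admissible rearrangement has the same probability $1/W_I$, where

$$W_I=\prod_{i=1}^n n_i,\qquad n_i=b_i-i+1.\tag{2}$$

The shuffle is therefore the conditional expectation $\Pi_I$ given the positions and the diameters outside $I$. This is an orthogonal projection, and it preserves the Boltzmann distribution. It costs $n$ moves and two sorts. Sorting takes $O(\ln N)$ operations per particle, as does the search that locates the end of a cSwap cascade [10].

Equation (2) and the sequential draw are classical for permutations with one-sided restrictions [11,12], and updates on independent sets are standard in parallel sampling [13]. The observation we add is that they combine into an exact swap move at fixed composition.

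We use two rules to choose $I$. In the *sweep* rule, a greedy pass through the neighbor lists splits the particles into $\chi\le\Delta+1$ independent sets, which are shuffled in turn for a total of $N$ moves. In the *random* rule, each particle is marked with probability $\theta\in(0,1)$, and $I$ consists of the marked particles with no marked neighbor. This costs $\theta N$ moves on average. Its transition operator is $H=\mathbb E\,\Pi_I$, where $\mathbb E$ averages over the marks.

We first compare $H$ with reversible swaps. Let a pair $\mu=\{i,j\}$ of non-neighbors be exchanged at a rate $q_\mu=q_{ij}$, which vanishes if the result $\sigma^\mu$ is not admissible. The rates may depend on the entire configuration. We only require

$$q_\mu(\sigma)=q_\mu(\sigma^\mu),\qquad \sum_j q_{ij}\le1,\qquad q_\mu\le q_*.\tag{3}$$

These are detailed balance, a choice of time unit in which each particle makes at most one *accepted* swap on average, and the definition of $q_*$. Rejections and the search for partners are not charged. Standard and size-biased Swap are both of this form.

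Write $Lf(\sigma)=\sum_\mu q_\mu(\sigma)[f(\sigma)-f(\sigma^\mu)]$. A batch of these swaps, run for an exponentially distributed time of mean $t$, has transition operator $B_t=(1+tL)^{-1}$. For all positions and all rates obeying Eq. (3), we claim that

$$H\le B_{t_*},\qquad t_*=\frac{\theta}{4\Gamma},\qquad \Gamma=\frac{1+\Delta\theta+\Delta^2\theta^2+q_*/(2\theta)}{(1-\theta)^{2\Delta}},\tag{4}$$

as quadratic forms for the Boltzmann distribution. For instance, $\theta=1/(10\Delta)$ and $q_*\le\theta/5$ give $\Gamma<3/2$. A shuffle costing $\theta N$ moves is then at least as effective as such a batch with up to $\theta N/12$ accepted swaps on average, however the partners are chosen.

To prove Eq. (4), fix the positions and an observable $f$. Let $F=\Pi_If$, which is random through $I$, and let $g=\mathbb EF=Hf$. Let $E_\mu$ be the event $\mu\subset I$, and set

$$X_\mu=\frac{\mathbf 1_{E_\mu}}{\mathbb P(E_\mu)}-1,\qquad h_\mu(\sigma)=\mathbb E[X_\mu F(\sigma)]=\mathbb E[F(\sigma)\mid E_\mu]-g(\sigma).$$

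On $E_\mu$, the function $F$ is invariant under an admissible exchange of $\mu$. Hence $g(\sigma)-g(\sigma^\mu)=h_\mu(\sigma^\mu)-h_\mu(\sigma)$. With $\langle\cdot\rangle$ the uniform average over admissible assignments, the symmetry of the rates gives

$$\langle g\,Lg\rangle=\frac12\Big\langle\sum_\mu q_\mu\,[g(\sigma)-g(\sigma^\mu)]^2\Big\rangle\le2\Big\langle\sum_\mu q_\mu h_\mu^2\Big\rangle.\tag{5}$$

Now fix $\sigma$, so that the rates are just numbers. The centered variables $\sqrt{q_\mu}X_\mu$ have a covariance matrix of norm at most $2\Gamma/\theta$ (SM, Sec. I). Bessel's inequality gives

$$\sum_\mu q_\mu h_\mu(\sigma)^2\le\frac{2\Gamma}{\theta}\big[\mathbb EF(\sigma)^2-g(\sigma)^2\big].\tag{6}$$

Since $\Pi_I$ is a projection, the bracket has average $\langle f(H-H^2)f\rangle$. Equations (5) and (6) thus give $t_*HLH\le H-H^2$, or $HDH\le H$ with $D=1+t_*L$. The symmetric operator $Y=D^{1/2}HD^{1/2}$ then satisfies $Y^2\le Y$. It follows that $Y\le1$, that is, $H\le D^{-1}$. This proves Eq. (4).

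The inequality carries over to moving particles by the ordering argument of Peskun and Tierney [14]. Let $M$ be any reversible update, such as a batch of Metropolis translations. Exchanges between neighbors, which are a fraction $O(1/N)$ of Swap attempts, are included in $M$. For any $0<\alpha<1$,

$$P_{\rm h}=(1-\alpha)M+\alpha H\ \le\ P_{\rm s}=(1-\alpha)M+\alpha B_{t_*}.$$

A centered, normalized observable has integrated autocorrelation time $\tau_f(P)=\lim_{z\uparrow1}\langle f(1-zP)^{-1}f\rangle-\frac12$, with the average now taken over positions too. Inversion reverses operator inequalities, so

$$\tau_f(P_{\rm h})\le\tau_f(P_{\rm s})\quad\text{for every } f.\tag{7}$$

This includes the hexatic order and the density modes, at any packing fraction. The spectral gaps are ordered accordingly. The closest result we know is Lee's theorem that updating $k$ random spins at once is of order $k$ times faster than updating one [15]. It concerns product state spaces and fixed update rates, and the blocks are not independent sets.

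To read off the gain over standard Swap, take $\theta=1/(10\Delta)$. Let $m_i$ be the number of admissible non-neighbor partners of $i$. Let $m_{ij}$ be the largest of $50\Delta$ and the values of $m_i$ and $m_j$ before and after their exchange. Then $a_{ij}=m_{ij}/(N-1)$ is a local acceptance probability, and the rates $q_{ij}=1/m_{ij}$ obey Eq. (3) with $q_*=\theta/5$. In a time $\theta/6<t_*$ they give the exchange an integrated rate $\theta/(6m_{ij})$. A batch of $\theta N$ Swap attempts gives it $2\theta/(N-1)$. At equal cost, hSwap is thus at least as efficient as a Swap algorithm in which each admissible exchange between non-neighbors is accelerated by

$$\frac{1}{12\,a_{ij}}.\tag{8}$$

This factor grows without bound as the cages tighten. Against a proposal already tuned to have an acceptance of order one, Eq. (4) guarantees parity up to a constant, with no such tuning needed.

We turn to cSwap, which Eq. (4) does not cover. Draw an equilibrium configuration of the interacting system and freeze its positions. Let $J$ be the mutual information between the initial and current assignments, given the positions. Let $f_{\rm ex}$ be the excess free energy per particle in units of $k_BT$, which stays bounded at any density below close packing. We show in SM, Sec. II, that

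$$\begin{aligned}J&\le N(\chi f_{\rm ex}+\ln\chi)&&\text{after one hSwap sweep},\\ J&\ge\ln N!-Nf_{\rm ex}-\ln N-tp\ln(eN/p)&&\text{after } t \text{ cSwap moves}.\end{aligned}\tag{9}$$

Initially $J\simeq N\ln N$, and we call the memory erased when $J=o(N\ln N)$. This takes $N$ moves with hSwap, and at least $[\frac12-o(1)]N^2$ moves with cSwap at $p=1/N$. The comparison holds at glassy densities with all interactions present. However, $J$ is dominated by the ordering of nearly equal diameters, and the bound on cSwap weakens as $p$ increases.

Stronger statements hold for *independent cages*, where the $N$ particles have fixed caps and do not interact. This is the environment seen by any independent set, and it includes the well-separated disks of Ref. [8]. Number the particles by increasing cap, so that the constraints read $\rho_i\le b_i$. The digits

$$c_i=\#\{j>i:\rho_j<\rho_i\}\in\{0,\dots,n_i-1\}$$

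determine the assignment, and are independent and uniform in equilibrium. One shuffle produces an exact, independent sample in $N$ moves.

By contrast, $N$ cSwap moves started at $k=N$, with no redraw, act as

$$c_i\to n_i-1-c_i\quad\text{for all } i\tag{10}$$

(SM, Sec. III). Thus cSwap is an overrelaxation algorithm in the sense of Adler [16]. It has period $2N$ for arbitrary caps, as Ref. [8] noticed for four free disks. Even functions of the digits relax only through the redraws. Let $w=\max_i n_i\ge3$ and $\epsilon=w/N$. For a digit with $n_i=w$, the normalized equilibrium autocorrelation of $\cos[2\pi(c_i+\frac12)/w]$ obeys

$$C(t)\ge1-20\pi\epsilon\,(1+pt).\tag{11}$$

At $p=1/N$, the decay to $1/e$ takes at least $1/(100\epsilon)-1$ sweeps of $N$ moves. The advantage of hSwap therefore diverges as the cages tighten.

Increasing $p$ cannot close the gap in mixing time. Define $t_{\rm mix}$ as the number of moves needed to bring the assignment within $1/4$ of equilibrium in total variation, from the worst initial state. Assume $\sum_i1/n_i=o(\sqrt N)$, which holds for example for $b_i=\min(N,i+w-1)$ at fixed $\epsilon$. For large $N$, cSwap obeys (SM, Sec. IV)

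$$t_{\rm mix}\ge\tfrac1{16}N\ln N\ \text{ for every } p,\qquad t_{\rm mix}\ge[\tfrac18-o(1)]N^2\ \text{ for } p=1/N.\tag{12}$$

| Number of moves, positions fixed | cSwap, $p=1/N$ | cSwap, any $p$ | hSwap sweep |
|---|---|---|---|
| Erasure of memory, interacting system | $\gtrsim N^2/2$ | not claimed | $N$ |
| Correlation time, cages | $\ge N/(100\epsilon)-N$ | not claimed | $N$ |
| Mixing time, cages | $\gtrsim N^2/8$ | $\ge(N\ln N)/16$ | $N$ |

Finally, we consider ergodicity. Call an exchange *free* if both particles could hold the larger of their two diameters at once, all others being unchanged. For any $N$ and any fixed positions, cSwap is aperiodic, and two assignments communicate if and only if free exchanges connect them (SM, Sec. V). In particular, cSwap is ergodic for well-separated particles and for independent cages. Every free exchange is an admissible Swap move. The random rule, supplemented by neighbor exchanges, realizes all such moves, so it connects every pair of assignments that cSwap does.

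We have shown that an extensive set of diameters can be equilibrated exactly at the cost of one neighbor sum each, and we have derived speedups that hold for whole classes of models. Two limitations should be stated. First, the comparison with reversible swaps covers the full dynamics, whereas the comparisons with cSwap are made at fixed positions. The conservation law behind Eq. (11) need not survive interactions or translations, and we have not proved that hSwap has a shorter structural relaxation time than cSwap. Second, the bounds are not optimized for systems of about $10^3$ particles, so the practical gain there remains to be measured. Extending Eq. (4) to soft potentials with the full Metropolis filter is a natural next step.

---

# Supplementary Material

## I. Correlations of the random independent set

We bound the norm of the matrix $\sqrt{q_\mu q_\nu}\,\mathbb E[X_\mu X_\nu]$. On the pairs with nonzero rate it is similar to the matrix $q_\nu\mathbb E[X_\mu X_\nu]$. Its norm is therefore at most $\max_\mu\sum_\nu q_\nu|\mathbb E X_\mu X_\nu|$.

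Let $\partial\mu$ be the set of neighbors of the two particles of $\mu$. Then $|\partial\mu|\le2\Delta$ and $\mathbb P(E_\mu)=\theta^2(1-\theta)^{|\partial\mu|}$. If $\nu$ meets $\partial\mu$, the events $E_\mu$ and $E_\nu$ are incompatible and $\mathbb EX_\mu X_\nu=-1$. Otherwise

$$\mathbb EX_\mu X_\nu=\theta^{-|\mu\cap\nu|}(1-\theta)^{-|\partial\mu\cap\partial\nu|}-1.$$

Put $u=(1-\theta)^{-2\Delta}$. Using Eq. (3), the sum over $\nu$ splits into four parts.

1. The term $\nu=\mu$ is at most $q_*u/\theta^2$.
2. Pairs sharing one particle with $\mu$ have total rate at most 2, and $|\mathbb EX_\mu X_\nu|\le u/\theta$. They contribute at most $2u/\theta$.
3. Pairs disjoint from $\mu$ that meet $\partial\mu$ have total rate at most $2\Delta$. They contribute at most $2\Delta$.
4. For the other pairs, set $m=|\partial\mu\cap\partial\nu|$. Then $\mathbb EX_\mu X_\nu=(1-\theta)^{-m}-1\le um\theta$. Since $\sum_\nu q_\nu m\le\sum_{v\in\partial\mu}\sum_{k\sim v}\sum_lq_{kl}\le2\Delta^2$, they contribute at most $2u\Delta^2\theta$.

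The total is at most $2\Gamma/\theta$, as required for Eq. (6).

## II. Loss of memory at arbitrary density

By definition, $e^{-Nf_{\rm ex}}$ is the probability that uniformly random positions and a uniformly random assignment are admissible.

We first check that $f_{\rm ex}$ is bounded below close packing, by which we mean that some packing has all its surface gaps above a constant $\delta>0$. Split the range of diameters into $K$ bins of width $\delta/2$. This packing stays admissible if we relabel its particles, permute diameters within bins, and move each center within a ball of radius $\delta/4$ and volume $v$. There are at least $N!/K^N$ permutations within bins. In a box of volume $V$ we obtain $e^{-Nf_{\rm ex}}\ge N!\,(v/KV)^N$, so $f_{\rm ex}\le\ln[eKV/(Nv)]$.

In this section $\langle\cdot\rangle$ is the full Boltzmann average. Let $I$ be any set determined by the positions, and let $W_I$ count the admissible rearrangements of its diameters. Fix the positions and the diameters outside $I$. The average of $\mathbf 1_{\rm admissible}|I|!/W_I$ over the $|I|!$ rearrangements is 1, or 0 if none is admissible. Hence $\langle|I|!/W_I\rangle\le e^{Nf_{\rm ex}}$, and Jensen's inequality gives

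$$\langle\ln W_I\rangle\ge\langle\ln|I|!\rangle-Nf_{\rm ex}.\tag{S1}$$

Let $S_0$ be the entropy of the assignment given the positions. Taking for $I$ the whole system shows that $\ln N!-Nf_{\rm ex}\le S_0\le\ln N!$. Both algorithms are stationary, so $J=S_0-S_1$, where $S_1$ is the entropy of the final assignment given the initial one and the positions.

In a sweep through $I_1,\dots,I_\chi$ (some possibly empty), each particle is updated once. The initial and final assignments therefore determine all the intermediate ones, each of which is in equilibrium. The chain rule for entropy and Eq. (S1) give

$$S_1=\sum_{c=1}^\chi\langle\ln W_{I_c}\rangle\ge\ln N!-N\ln\chi-\chi Nf_{\rm ex},$$

where we used $N!/\prod_c|I_c|!\le\chi^N$. This proves the first line of Eq. (9).

The only random inputs of cSwap are the initial active rank, of entropy $\ln N$, and the redraws. The entropy of the redraws per move is

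$$-p\ln p-(1-p)\ln(1-p)+p\ln N\le p\ln(eN/p).$$

Therefore

$$S_1\le\ln N+tp\ln(eN/p),\tag{S2}$$

which proves the second line.

## III. Exact solution of cSwap in independent cages

Place particles $1,2,\dots$ in turn, as in the shuffle. The digit $c_i$ counts the vacant ranks below the one that particle $i$ takes, among $n_i$ allowed choices. The digits thus determine the assignment, and are independent and uniform in equilibrium.

Fix $i$. When the active rank is $k$, define

$$R=\mathbf 1_{k<\rho_i}\,\#\{j>i:\rho_j\le k\}.$$

Consider a move without redraw. It leaves the particles of rank below $k$ untouched, and preserves the relative order of all inactive particles. There are three cases.

1. If $k>\rho_i$, then $c_i$ is unchanged and $R$ remains zero.
2. If $k=\rho_i$, then $R=0$ and particle $i$ jumps to rank $b_i$. All particles $j<i$ now lie below it, so the new digit is $b_i-i=n_i-1$. The new $R$ equals the old $c_i$.
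3. If $k<\rho_i$, let $j$ be the active particle. When $j>i$, it jumps to $b_j\ge b_i\ge\rho_i$ and overtakes $i$, so $c_i$ and $R$ both decrease by one. When $j<i$, neither changes.

The last two cases also hold for $k=1$, where the new $R$ is zero. Thus $c_i-R$ is constant, except when $i$ is active, when it becomes $n_i-1-(c_i-R)$. A sweep from $k=N$ activates each particle once, and $R=0$ at both ends. This proves Eq. (10).

Now take $n_i=w$ and $\varphi(c)=\cos[2\pi(c+\frac12)/w]$. This function has mean zero, variance $\frac12$ and slope at most $2\pi/w$, and $\varphi(w-1-c)=\varphi(c)$. Hence $Q=\varphi(c_i-R)$ changes only at redraws, and $|Q-\varphi(c_i)|\le2\pi R/w$.

In the stationary state $k$ is uniform and independent of $\sigma$, so

$$\langle R\rangle=\frac1N\Big\langle\sum_{j>i}\max(\rho_i-\rho_j,0)\Big\rangle.$$

Consider a rank $m\le i$. During the placement, each of the particles $m,\dots,i$ takes this rank with probability at least $1/w$ if it is still vacant. It is therefore left to some $j>i$ with probability at most $(1-1/w)^{y}$, where $y=i-m+1$. We bound the same probability by 1 for $m>i$, and use $\rho_i\le i+w-1$. This gives

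$$N\langle R\rangle\le\sum_{y\ge1}(w-2+y)(1-1/w)^y+\frac{w^2}2=2(w-1)^2+\frac{w^2}2\le\frac52w^2.$$

It follows that $\langle|Q-\varphi(c_i)|\rangle\le5\pi\epsilon$.

A redraw leaves $c_i$ unchanged, and the state is stationary both before and after it. It thus changes $Q$ by at most $10\pi\epsilon$ on average. There are on average $pt$ redraws in $t$ moves, and the two endpoints contribute another $10\pi\epsilon$. Hence

$$1-C(t)=\langle(\varphi_t-\varphi_0)^2\rangle\le2\langle|\varphi_t-\varphi_0|\rangle\le20\pi\epsilon(1+pt),$$

which is Eq. (11).

## IV. Mixing time of cSwap in independent cages

We start from $\rho_i=i$, where all digits vanish, with a uniform active rank. By convexity of the total variation distance, a lower bound for this initial law also holds for the worst initial state.

*Rare redraws.* Let $W=\prod_in_i$. The geometric mean is at least the harmonic mean, so our assumption gives $\ln W\ge\frac12N\ln N$ for large $N$. Suppose that a law lies within $1/4$ of the uniform one. Its states of probability above $4/W$ have uniform measure below $1/4$, so they carry probability at most $1/2$. Its entropy is therefore at least $\frac12\ln(W/4)$. Equation (S2) also holds for a fixed initial assignment, and gives

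$$t_{\rm mix}\ge\frac{\frac12\ln(W/4)-\ln N}{p\ln(eN/p)}.$$

For $p=1/N$ this is the second bound in Eq. (12). For all $p\le N^{-1/4}$ the right side is at least of order $N^{5/4}$, which implies the first.

*Frequent redraws.* For $p>N^{-1/4}$ we adapt the coupon-collector argument for card shuffles [17]. Let $t\le\frac1{16}N\ln N$, and condition on the redraw times, which cut the trajectory into runs. The probability that some run is longer than $\sqrt N/2$ is at most $t\,e^{-p(\sqrt N/2-1)}=o(1)$, so we may assume that none is.

A run of length $\ell$ starting at rank $k\ge\ell$ activates the particles that held ranks $k,\dots,k-\ell+1$ at its start. Since $k$ is uniform, and $k<\ell$ has probability below $\ell/N$, a given particle is activated with probability at most $2\ell/N$.

Let $U$ be the number of particles that have never been active. If $U\ge\sqrt N$ at the start of a run, the run removes a fraction $x\le\frac12$ of them, with mean at most $2\ell/N$. Because $-\ln(1-x)\le2x$, the mean decrease of $\ln U$ is at most $4\ell/N$. Summing over runs until $U$ first drops below $\sqrt N$, Markov's inequality gives

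$$\mathbb P(U<\sqrt N\text{ at time }t)\le\frac{4t/N}{\frac12\ln N}\le\frac12.$$

By Sec. III, a digit can only increase when its particle is active. At least $\sqrt N$ digits are therefore still zero with probability at least $\frac12-o(1)$. In equilibrium this event has probability at most $N^{-1/2}\sum_i1/n_i=o(1)$. The distance to equilibrium exceeds $1/4$, which completes the proof of Eq. (12).

## V. Ergodicity of cSwap for all $N$

Fix arbitrary positions. The $T_k$ are bijections of a finite set, so each has finite order, and redraws allow them to be applied in any sequence. Since $T_N$ is the identity, the state $(\sigma,N)$ can return to itself in one move, and the active rank can be reset at will. The chain is thus aperiodic, and its classes are the orbits of the group generated by the $T_k$, combined with any active rank. We show that these orbits are the classes connected by free exchanges. Note that the reverse of a free exchange is free.

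In $T_k$, the active particle fits at its final diameter before anything deflates. Its rise is therefore a sequence of free exchanges between consecutive ranks. Each orbit thus lies within one class.

Conversely, we show by downward induction on $k$ that a free exchange of ranks $k$ and $k+1$ stays within an orbit. If this exchange is free in $\sigma$, it is the first one performed by $T_k$. The remaining ones, if any, are free exchanges of higher consecutive ranks, and stay within an orbit by the induction hypothesis. The exchanged assignment therefore lies in the orbit of $T_k\sigma$, which is that of $\sigma$.

Finally, consider a free exchange of particles $i$ and $j$ with ranks $k<m$. Starting from $\sigma$, particle $i$ can rise to rank $m$ by free exchanges of consecutive ranks. Starting from the exchanged assignment, particle $j$ can rise to rank $m-1$ in the same way. The two paths end at the same assignment, so this exchange also stays within an orbit. The orbits and the classes therefore coincide.

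For independent cages, every admissible exchange is free. For $i=1,2,\dots$ in turn, exchange particle $i$ with the particle $j\ge i$ that holds rank $i$. This is admissible because $i\le b_i$ and $\rho_i\le b_i\le b_j$. Every assignment is thereby connected to $\rho_i=i$, so cSwap is ergodic. Well-separated particles are the case $b_i=N$.
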